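\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\N}{{\mathbb Z}_{>0}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\st}{\mathfrak s}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}

\title{Fusion Rules and Conformal Blocks for $W(2,2)$-Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the fusion rules among all irreducible highest weight modules for the $W(2,2)$ vertex algebra. The atypical modules have semisimple fusion products, and their fusion ring is the representation ring of ${\rm SL}_2\times{\rm SL}_2$. We determine their genus zero conformal blocks at every configuration of points, in terms of rational functions with prescribed critical points. We show that products of intertwining operators can diverge, so the braided tensor structure on $C_1$-cofinite modules does not extend to the other atypical modules. Finally, we prove that associativity still holds along the real line, where it follows the recoupling rule for $\slt$-crystals.
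\end{abstract}

\section{Introduction}

The Lie algebra $W(2,2)$ entered vertex algebra theory through the work of Zhang and Dong \cite{ZD}. In physics it is called the ${\rm BMS}_3$ or Galilean conformal algebra. The structure of its highest weight modules was found in \cite{JZ,R}. Adamovi\'c and Radobolja embedded the associated vertex operator algebra $\V$ into the Heisenberg--Virasoro vertex algebra \cite{AR1}, and identified it there as the kernel of a screening operator \cite{AR2}. They suggested in \cite{AR2} that its fusion ring resembles those of the $\mathcal W$-algebras of logarithmic conformal field theory, and in \cite{AR3} they raised the problem of finding a quantum group dual to $\V$.

Throughout the paper $c_L$ is arbitrary and $c_W\ne0$. Rescaling the generators $W(n)$, we take $c_W=6$. For $\theta,r\in\C$ put
\begin{gather*}
\Delta(\theta)=\frac{1-\theta^2}{4},\qquad
h_{\theta,r}=\big(1-\theta^2\big)\frac{c_L-2}{24}+\theta(\theta-1)+\theta\,\frac{1-r}{2},
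\end{gather*}
and let $L[\theta,r]$ be the irreducible module of highest weight $(h,h_W)=(h_{\theta,r},\Delta(\theta))$. We call $L[p,r]$ \emph{resonant} if $p\in\N$, and, as in \cite{AR2}, \emph{atypical} if $p,r\in\N$.

The strongest result on fusion so far is due to Adamovi\'c, Peng, Radobolja and Yang \cite{APRY}. They proved that the $L[1,r]$, $r\in\N$, are the only $C_1$-cofinite irreducible modules, that these obey the Clebsch--Gordan rule, and that the $C_1$-cofinite modules form a rigid braided tensor category. Some further intertwining operators come from the free field construction in \cite{AR1}. Constraints from null vectors at level two, and from a contraction of the Virasoro fusion rules, were studied in \cite{BGMM}. In this paper we treat all irreducible highest weight modules, with no cofiniteness assumption.

Let $E_k$ be the $k$-dimensional irreducible $\slt$-module, and put
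\begin{gather*}
k*l=\{|k-l|+1,\ |k-l|+3,\ \dots,\ k+l-1\}.
\end{gather*}
For distinct points $z_1,\dots,z_n\in\PP$ and $p_1,\dots,p_n\in\N$, let $Z$ be the set of rational functions $f\colon\PP\to\PP$ which have local degree $p_i$ at $z_i$ and are unramified elsewhere, taken up to M\"obius transformations of the target. We write $\boxtimes$ for the $P(z)$-tensor product \cite{HLZ} in the category of all grading-restricted generalized $\V$-modules. Our main result is the following.

\begin{Theorem}\label{main}
Let $M_i=L[p_i,r_i]$ be atypical modules.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] The tensor product $M_1\boxtimes M_2$ exists, and
\begin{gather*}
L[p_1,r_1]\boxtimes L[p_2,r_2]\cong\bigoplus_{p\in p_1*p_2}\ \bigoplus_{r\in r_1*r_2}L[p,r].
\end{gather*}
\item[$(2)$] For $n\ge3$ and any distinct $z_1,\dots,z_n\in\PP$, the space of conformal blocks of $M_1,\dots,M_n$ has dimension
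\begin{gather*}
|Z|\cdot\dim(E_{r_1}\otimes\dots\otimes E_{r_n})^{\slt}.
\end{gather*}
\end{enumerate}
\end{Theorem}

The fusion rules for three arbitrary irreducible highest weight modules are given in Theorem~\ref{rules}.

The labels $p$ and $r$ play the same role in (1), but not in (2). The number $|Z|$ equals $\dim(\bigotimes E_{p_i})^{\slt}$ for generic points \cite{Sch}, but it can be smaller for special ones. This has consequences for associativity. Place four atypical modules $M_1,\dots,M_4$ at $1,\zeta,0,\infty$, and assume that both $\bigotimes E_{p_i}$ and $\bigotimes E_{r_i}$ have nonzero invariants. Let $\Sigma\subset\C\setminus\{0,1\}$ be the finite set of $\zeta$ where $|Z|$ drops, and let $\rho$ be the distance from $0$ to $\Sigma\cup\{1\}$. Consider the products and iterates of intertwining operators
\begin{gather}\label{prod}
\big\langle m_4,\Y_1(m_1,1)\Y_2(m_2,\zeta)m_3\big\rangle,\qquad
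\big\langle m_4,\Y^1\big(\Y^2(m_1,1-\zeta)m_2,\zeta\big)m_3\big\rangle .
\end{gather}
By Theorem~\ref{main}(1), we may take the intermediate modules to be irreducible and atypical.

\begin{Theorem}\label{assoc}
With this notation the following hold.
\begin{enumerate}\itemsep=0pt
\item[$(1)$] All products converge absolutely for $0<|\zeta|<\rho$. If $\rho<1$, then $\rho$ cannot be replaced by a larger number.
\item[$(2)$] The iterates converge near $\zeta=1$, and analytic continuation along the interval $(0,1)$ is an isomorphism from the span of the products to the span of the iterates. It sends a product with intermediate module $L[q,s]$ to a combination of iterates with intermediate modules $L[q',s']$, where
\begin{gather}\label{ptolemy}
q+q'=\max(p_1+p_3,\ p_2+p_4).
\end{gather}
\item[$(3)$] If all $p_i=3$, then $\rho<1$. Hence the convergence condition of \cite{HLZ} fails in every category which is closed under $\boxtimes$ and direct summands and contains an atypical $L[p,r]$ with $p\ge2$.
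\end{enumerate}
\end{Theorem}

Formula \eqref{ptolemy} is the rank one case of the octahedron recurrence, which describes the associator for crystals \cite{HK}. So in the label $p$ one finds the crystal limit of a quantum group, for every value of $c_L$.

Section~\ref{s2} collects the background. In Section~\ref{s3} we attach an $\slt$-module to each member of a class of modules that contains the resonant ones. This is an algebraic form of the little group description of induced ${\rm BMS}_3$-representations \cite{BO}, for the exceptional coadjoint orbits of the Virasoro group \cite{Wi}. In Section~\ref{s4} we compute conformal blocks by an argument modelled on Kashiwara's lemma for $D$-modules. The fusion rules are derived in Section~\ref{s5}, and Theorem~\ref{assoc} is proved in Section~\ref{s6}. There we use differential equations, as in \cite{Hu}, and the results of \cite{EGSV,MTV} on real Schubert calculus. The set $Z$ is known to be the spectrum of the Gaudin model \cite{F,MTV}, and crystals are known to govern the monodromy of that spectrum over real configurations \cite{HKRW}.

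\section{Lie algebra $W(2,2)$, projective connections and conformal blocks}\label{s2}

With our central charges, the generators $L(n)$, $W(n)$, $n\in\Z$, satisfy
\begin{gather*}
[L(n),L(m)]=(n-m)L(n+m)+\delta_{n,-m}\frac{n^3-n}{12}c_L,\\
[L(n),W(m)]=(n-m)W(n+m)+\delta_{n,-m}\frac{n^3-n}{2},\qquad [W(n),W(m)]=0.
\end{gather*}
A \emph{module} will mean a grading-restricted generalized $\V$-module. This is a representation of the above relations which is a direct sum of finite-dimensional generalized $L(0)$-eigenspaces, with weights bounded below in each coset of $\Z$. Since $(\operatorname{ad}W(0))^2=0$, the generalized $W(0)$-eigenspaces of a module are submodules. We write $V(h,h_W)$ for a Verma module.

\begin{Theorem}[\cite{AR2,JZ,ZD}]\label{known}
The module $V(h,h_W)$ is irreducible unless $h_W=\Delta(p)$ for some $p\in\N$. Every irreducible highest weight module is isomorphic to its contragredient.
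\end{Theorem}

For a vector field $\xi=\sum\xi_kw^{k+1}\partial_w\in\C((w))\partial_w$ put $L(\xi)=\sum\xi_kL(k)$ and $W(\xi)=\sum\xi_kW(k)$. We usually omit $\partial_w$, and we use the bracket $[\xi,\eta]=\xi'\eta-\xi\eta'$. The series $t=\sum W(k)w^{-k-2}$ satisfies
\begin{gather}\label{D}
[L(\xi),t]=D_t\xi,\qquad\text{where}\quad D_t\xi=\tfrac12\xi'''+2t\xi'+t'\xi .
\end{gather}
So the $W(k)$ are coordinates on the space of projective connections $\partial^2+t$. The product of two solutions of $\psi''+t\psi=0$ lies in $\Ker D_t$.

A coordinate change $w\mapsto w+O(w^2)$ acts on every module by an operator $\exp\sum_{k>0}\gamma_kL(k)$. Conjugation by this operator transforms $t$ as a projective connection. It transforms $L(\xi)$ as a vector field, up to an additive constant \cite[Section~8.2]{FBZ}.

Let $p\in\N$ and $t=\Delta(p)w^{-2}+\sum_{k\ge1}x_{-k}w^{k-2}$. A series $\psi=w^{(1-p)/2}\sum_{k\ge0}\psi_kw^k$ with $\psi_0=1$ solves $\psi''+t\psi=0$ when
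\begin{gather}\label{frob}
k(p-k)\psi_k=\sum_{j=1}^kx_{-j}\psi_{k-j}.
\end{gather}
This determines $\psi_1,\dots,\psi_{p-1}$, and at $k=p$ it gives the obstruction $u=\sum_{j=1}^px_{-j}\psi_{p-j}$. The polynomial $u$ has weight $p$, where $x_{-j}$ has weight $j$. It contains $x_{-p}$ with coefficient $1$ and $x_{-1}^p$ with a nonzero coefficient. The following conditions are equivalent:
\begin{itemize}\itemsep=0pt
\item $u(t)=0$;
\item the solutions contain no logarithm;
\item a coordinate change $w\mapsto w+O(w^2)$ brings $t$ to the \emph{normal form} $\Delta(p)w^{-2}$.
\end{itemize}
Indeed, when there is no logarithm, the $p$-th root of a suitable ratio of solutions is the required coordinate.

Let $z_1,\dots,z_n\in\PP$ be distinct, with local coordinates $z-z_i$ (or $1/z$ at $\infty$). Let $U$ be their complement, and $\kk$ the Lie algebra of rational vector fields regular on $U$. For $\xi\in\kk$ consider the operators
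\begin{gather*}
L(\xi)=\sum_iL^{(i)}(\xi),\qquad W(\xi)=\sum_iW^{(i)}(\xi)\qquad\text{on}\quad M=M_1\otimes\dots\otimes M_n,
\end{gather*}
where $\xi$ is expanded at $z_i$ in the $i$-th term. The central terms in their commutators cancel by the residue theorem. A \emph{conformal block} is a linear functional on
\begin{gather*}
H=M/\big(L(\kk)M+W(\kk)M\big).
\end{gather*}
Up to isomorphism, $H$ does not depend on the global coordinate $z$. Because $\V$ is generated by the two quasi-primary fields $L$ and $W$, this is the usual definition \cite[Chapter~9]{FBZ}. In particular, blocks at $(z,0,\infty)$ are the $P(z)$-intertwining maps of type $\binom{M_3'}{M_1\,M_2}$. These correspond bijectively to the (possibly logarithmic) intertwining operators of that type \cite[Part~III]{HLZ}.

\section{Monodromy-free modules}\label{s3}

Fix $p\in\N$. Put $x_k=W(k)-\delta_{k,0}\Delta(p)$, so that
\begin{gather}\label{Lx}
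[L(m),x_k]=(m-k)x_{m+k}+\tfrac12m\big(m^2-p^2\big)\delta_{m,-k}.
\end{gather}
Let $A=\C[x_k\colon k\in\Z]$, with $x_k$ of weight $-k$, and let $\mm$ be the ideal generated by all $x_k$. Let $\widehat A$ be the span of the formal power series in the $x_k$ which are homogeneous for the weight. We write $\varepsilon(a)$ for the constant term of $a\in\widehat A$. By \eqref{Lx} the Witt algebra $\mathfrak d$ acts on $\widehat A$ by derivations. The algebra $\widehat A$ acts on every module on which $x_0$ is locally nilpotent, since a vector is killed by almost all monomials of a given weight.

The stabilizer of $\varepsilon$ in $\mathfrak d$ is
\begin{gather*}
\st_p=\operatorname{span}\big\{w^{1-p},w,w^{1+p}\big\}\cong\slt .
\end{gather*}
Put $S=\Z\setminus\{0,\pm p\}$. For a finitely supported $\alpha\colon S\to\Z_{\ge0}$ write $|\alpha|=\sum\alpha_k$, $x^\alpha=\prod x_k^{\alpha_k}$ and $L^\alpha=\prod L(-k)^{\alpha_k}$, the last product in a fixed order. We call $\alpha$ positive or negative if its support is. From \eqref{Lx} we get
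\begin{gather}\label{tri}
\varepsilon\big(L^\alpha\cdot x^\alpha\big)\ne0,\qquad
\varepsilon\big(L^\beta\cdot x^\alpha\big)=0\quad\text{if}\ \ |\beta|\le|\alpha|,\ \beta\ne\alpha .
\end{gather}
Define
\begin{gather*}
K=\big\{a\in\widehat A\ \big|\ \varepsilon(U(\mathfrak d)\cdot a)=0\big\}.
\end{gather*}
This is a graded $\mathfrak d$-stable ideal, the ideal of the formal orbit of the normal form.

\begin{Lemma}\label{K}
\begin{enumerate}\itemsep=0pt
\item[$(i)$] For $j\in\{0,\pm p\}$, the ideal $K$ contains a homogeneous element $x_j-g_j$, where $g_j$ is a series in the $x_k$, $k\in S$, with no constant or linear terms.
\item[$(ii)$] Setting $x_k=0$ for all $k\ge0$ maps $K$ onto the ideal $(u)\subset\C[x_{-1},x_{-2},\dots]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By the PBW theorem, $a\in K$ if and only if $\varepsilon(L^\alpha\cdot a)=0$ for all $\alpha$. By \eqref{tri}, these equations determine the coefficient of $x^\alpha$ in $g_j$ by induction on $|\alpha|$. That coefficient is zero unless $|\alpha|\ge2$ and $x^\alpha$ has the weight of $x_j$.

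(ii) The image of $K$ vanishes at the origin and is stable under the $L(m)$, $m>0$. So it vanishes on the orbit of the origin under coordinate changes, which is the hypersurface $u=0$. Thus it lies in $(u)$. The image of $x_{-p}-g_{-p}$ has weight $p$ and contains $x_{-p}$ with coefficient $1$, so it equals $u$.
\end{proof}

We call a module $M$ \emph{monodromy-free of type $p$} if $x_0$ is locally nilpotent on $M$ and $KM=0$. Let $I\subset A$ be the ideal generated by $u$ and the $x_k$, $k\ge0$. It is stable under the $L(m)$, $m\ge0$. The ring $B=A/I$ is the polynomial ring in the $x_k$ with $k\in S$, $k<0$. Put
\begin{gather*}
M^{[d]}=\big\{m\in M\mid I^{d+1}m=0\big\},\qquad M^0=M^{[0]},\qquad E(M)=M^0/\mm M^0 .
\end{gather*}
The operators $L(0)$ and $L(p)$ act on $E(M)$.

\begin{Lemma}\label{local}
Let $M$ be monodromy-free of type $p$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] The filtration $M^{[d]}$ is exhaustive, and $m\mapsto(x^\alpha m)_\alpha$ is an isomorphism of $A$-modules
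\begin{gather*}
M^{[d]}/M^{[d-1]}\cong\bigoplus_{\alpha\ \text{\rm positive},\ |\alpha|=d}M^0 .
\end{gather*}
Every vector of $M$ is uniquely a sum $\sum L^\alpha m_\alpha$ with $\alpha$ positive and $m_\alpha\in M^0$.
\item[$(ii)$] $M^0$ is a free $B$-module. Every $L(0)$-eigenvector in $E(M)$ killed by $L(p)$ lifts to a highest weight vector in $M^0$.
\item[$(iii)$] The functor $E$ is exact, and $E(M)=0$ only for $M=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By Lemma~\ref{K}, the elements $x_0$, $x_p$ and $u$ act on $M$ as series in which every monomial contains some $x_k$ with $k\in S$, $k>0$. Hence $M^{[d]}$ is the common kernel of the $x^\alpha$ with $\alpha$ positive and $|\alpha|=d+1$. So the filtration is exhaustive and the map is injective.

Each $L(-l)$ raises the filtration by at most one. Let $m\in M^0$, $x^\alpha=x_{k_1}\cdots x_{k_d}$ and $L^\beta=L(-l_1)\cdots L(-l_d)$, with $\alpha,\beta$ positive. Then $x^\alpha L^\beta m$ is obtained by applying to $m$ the permanent of the matrix $([x_{k_i},L(-l_j)])$. Modulo $I$, the element $[x_k,L(-l)]$ is zero for $k>l$ and a nonzero constant for $k=l$. So $x^\alpha L^\beta m$ is a fixed nonzero multiple of $m$ if $\alpha=\beta$, and otherwise it vanishes unless $\sum k_i<\sum l_j$. This triangularity proves surjectivity and the last assertion.

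(ii) Let $E'$ be a graded complement of $\mm M^0$ in $M^0$. The map $B\otimes E'\to M^0$ is onto by the graded Nakayama lemma. Consider
\begin{gather*}
\Lambda\colon\ M^0\to\bigoplus_{\beta\ \text{negative}}E(M),\qquad m\mapsto\big(L^\beta m+\mm M^0\big)_\beta .
\end{gather*}
By \eqref{tri} the composite of the two maps is injective. Its source and target have the same finite dimension in each weight, so both maps are bijective. In particular $M^0$ is free.

Let $e\in E(M)$ be an $L(0)$-eigenvector killed by $L(p)$. Choose $m$ so that $\Lambda(m)$ has component $e$ at $\beta=0$ and no other component. Then $m$ is an $L(0)$-eigenvector. By the PBW theorem, every nonempty product of positive modes $L(k)$ maps $m$ into $\mm M^0$. Thus $\Lambda(L(k)m)=0$, and so $L(k)m=0$, for $k>0$.

(iii) By (i) the functor $M\mapsto M^0$ is exact and kills no nonzero module. Now apply (ii).
\end{proof}

Over $B$ the recursion \eqref{frob} has a solution $\psi$ with $\psi_p=0$. Write $\psi^2=\sum_{k\ge0}b_kw^{1-p+k}$. For $0<k<p$ we regard $b_k$ as a polynomial in $x_{-1},\dots,x_{-k}$; its linear term is $2x_{-k}/(k(p-k))$. Define
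\begin{gather}\label{F}
F=L(-p)+\sum_{k=1}^{p-1}b_kL(k-p).
\end{gather}

\begin{Proposition}\label{sl2}
The operator $F$ preserves $M^0$ and $\mm M^0$. The assignment
\begin{gather*}
w^{1-p}\mapsto F,\qquad w\mapsto L(0)-h_{p,1},\qquad w^{1+p}\mapsto L(p),
\end{gather*}
which we denote by $\eta\mapsto\widetilde\eta$, makes $E(M)$ an $\st_p$-module.
\end{Proposition}

\begin{proof}
Since $D_t(\psi^2)=0$ over $B$, formula \eqref{D} gives $\sum_{k\ge0}b_k[L(k-p),a]=0$ in $B$ for all $a\in A$. For $a\in I$ the terms with $k\ge p$ vanish in $B$, so $[F,I]\subset I$. Clearly $[F,\mm]\subset\mm$. This proves the first assertion.

As $F$ has weight $p$, it remains to compute
\begin{gather*}
[L(p),F]=2pL(0)+\frac{p^3-p}{12}c_L+\sum_{k=1}^{p-1}\big((2p-k)b_kL(k)+[L(p),b_k]L(k-p)\big).
\end{gather*}
The terms $b_kL(k)$ map $M^0$ into $\mm M^0$. The element $[L(p),b_k]$ has negative weight, so it kills $M^0$. Hence $[L(p),b_k]L(k-p)$ acts on $E(M)$ as the constant term of $[[L(p),b_k],L(k-p)]$. Only the linear term of $b_k$ contributes, and by \eqref{Lx} the constant is $-(p+k)(2p-k)$. The sum of these constants is $-2p^2(p-1)-(p^3-p)/6$. Therefore $[L(p),F]=2p(L(0)-h_{p,1})$ on $E(M)$.
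\end{proof}

The standard Cartan element of $\st_p$ acts as $-\frac2p(L(0)-h_{p,1})$. In conformal weight $h_{p,r}$ it has eigenvalue $r-1$.

Let $r\in\C$, let $V=V(h_{p,r},\Delta(p))$ have highest weight vector $v$, and put $\widetilde L[p,r]=V/KV$. By Lemma~\ref{K}(ii), $KV=U(W(2,2)_-)uv$. So $uv$ is a highest weight vector, and $\widetilde L[p,r]$ is the module denoted $\widetilde L$ in \cite{AR2}. The submodule structure in the next proposition is known \cite{JZ,R}; we need the description of $E$.

\begin{Proposition}\label{simple}
$E\big(\widetilde L[p,r]\big)$ is the $\slt$-Verma module of highest weight $r-1$. If $r\notin\N$, then $\widetilde L[p,r]=L[p,r]$. If $r\in\N$, the maximal submodule of $\widetilde L[p,r]$ is generated by a highest weight vector $s_r$ which lifts the class of $F^rv$, and $E(L[p,r])\cong E_r$.
\end{Proposition}

\begin{proof}
Filter $\widetilde L[p,r]$ by the number of factors $L(-k)$. The associated graded space is the polynomial ring $B[L(-1),L(-2),\dots]$, in which $F^kv$ has a nonzero symbol of degree $k$. So the vectors $F^kv$ are linearly independent over $B$. By Lemma~\ref{local}(i), the character of $\widetilde L[p,r]^0$ is that of $B[L(-p)]v$. Hence they form a $B$-basis, which proves the first assertion. The others follow from Lemma~\ref{local}(ii),(iii) and the structure of $\slt$-Verma modules.
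\end{proof}

\section{Conformal blocks and rational functions}\label{s4}

Let $n\ge3$, and choose the coordinate $z$ so that all $z_i$ are finite. Let $M_1,\dots,M_{n-1}$ be monodromy-free of types $p_1,\dots,p_{n-1}$. Let $M_n$ be any module on which $W(0)-\Delta(p_n)$ is locally nilpotent, for some $p_n\in\C$ with $\operatorname{Re}p_n\ge0$.

We identify the class of $f$ in $Z$ with the projective connection $t=\frac12\{f,z\}$, where $\{f,z\}$ is the Schwarzian derivative. The vector fields
\begin{gather*}
\eta_a=\frac{f^a}{f'}\,\partial_z,\qquad a=0,1,2,
\end{gather*}
are the pullbacks of the M\"obius vector fields. They span the subalgebra $\st_t=\Ker D_t\cong\slt$ of $\kk$. Expansion at $z_i$, in a coordinate where $t$ has normal form, identifies $\st_t$ with $\st_{p_i}$. So $\st_t$ acts on $E(M_i)$ whenever $M_i$ is monodromy-free.

\begin{Theorem}\label{blocks}
\begin{enumerate}\itemsep=0pt
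\item[$(i)$] If $H\ne0$, then $p_n\in\N$, and every conformal block vanishes on $M_1\otimes\dots\otimes M_{n-1}\otimes KM_n$.
\item[$(ii)$] If $M_n$ is also monodromy-free, there is an isomorphism, natural in the $M_i$,
\begin{gather*}
H\cong\bigoplus_{t\in Z}\big(E(M_1)\otimes\dots\otimes E(M_n)\big)_{\st_t},
\end{gather*}
where the subscript denotes coinvariants.
\end{enumerate}
\end{Theorem}

From now on $A$ is the polynomial ring in all the variables $x^{(i)}_k$, and $M=\bigotimes M_i$. When all $M_i$ are monodromy-free, $I$ is the sum of the ideals attached to the factors, and $B=A/I$, $M^0$, $M^{[d]}$ are defined as before. Lemma~\ref{local}(i) holds for $M$ with the same proof, and $M^0=\bigotimes M_i^0$ is free over $B$.

Let $\kk'\subset\kk$ be the subalgebra of fields vanishing to third order at $\infty$. It has the basis $(z-z_i)^{-k}$, $k\ge1$, and $1,z,z^2$ span a complement. The $A$-modules
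\begin{gather*}
N=M/W(\kk)M,\qquad N'=M/W(\kk')M
\end{gather*}
carry actions of $\kk$ and $\kk'$ respectively, and $H=N_\kk$.

\begin{Lemma}\label{support}
The algebra $A$ acts locally finitely on $N$. If $N\ne0$, then $p_n\in\N$ and $N=\bigoplus_{t\in Z}N_t$, where $N_t$ is the generalized eigenspace for the character of $A$ given by the Laurent coefficients of $t$. Each $N_t$ is $\kk$-stable.
\end{Lemma}

\begin{proof}
Put $c_i=x^{(i)}_{-1}$. Modulo the variables with nonnegative index,
\begin{gather}\label{elim}
W\big((z-z_i)^{-k}\big)\equiv x^{(i)}_{-k-1}+\sum_{j\ne i}(z_j-z_i)^{-k}c_j+\text{const}.
\end{gather}
The common zeros of these expressions are the expansions of
\begin{gather*}
t=\sum_i\left(\frac{\Delta(p_i)}{(z-z_i)^2}+\frac{c_i}{z-z_i}\right),
\end{gather*}
with arbitrary $c_i$. The equations $W(1)=W(z)=W(z^2)=0$ say that $t=O(z^{-4})$; in particular $\sum c_i=0$. After elimination by \eqref{elim}, the obstruction $u_i$ at $z_i$ is a nonzero multiple of $c_i^{p_i}$ plus terms of lower total degree. So these equations, together with $u_i=0$ for $i<n$, define a finite scheme.

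A vector of $N$ is killed by the $x^{(i)}_k$ with $k\gg0$, by powers of the other $x^{(i)}_k$ with $k\ge0$, and by powers of the $u_i$, $i<n$. It therefore generates a finite-dimensional $A$-module supported on this scheme.

For a point $t$ of the scheme, the ratio $f$ of two solutions of $\psi''+t\psi=0$ is locally meromorphic on $\PP\setminus\{z_n\}$, hence single-valued. This forces $p_n\in\N$ and excludes a logarithm at $z_n$. Thus $f$ is rational and $t\in Z$. The last assertion follows from $[L(\xi),a^{k+1}]=(k+1)[L(\xi),a]a^k$ for $a\in A$.
\end{proof}

\begin{Lemma}\label{koszul}
Let all $M_i$ be monodromy-free, and let $G$ be the quotient of $B$ by the elements \eqref{elim}. Then $G$ is a finite-dimensional complete intersection, and $A$ acts locally finitely on $N'$. The subspace of $N'$ killed by $I$ is the free $G$-module $G\otimes_BM^0$.
\end{Lemma}

\begin{proof}
We have $G=\C[c_1,\dots,c_n]/(u_1,\dots,u_n)$, and the leading form of $u_i$ is a multiple of $c_i^{p_i}$. This gives the first assertion. Any finitely many of the leading forms of the $u_i$ and of the elements \eqref{elim} form a regular sequence, in any order. Hence the elements \eqref{elim} form a regular sequence in $B$.

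The quotients $M^{[d]}/M^{[d-1]}$ are free $B$-modules. So they have no higher Koszul homology for the commuting operators $W(\kk')$, and neither does $M/M^{[d]}$. Consequently the spaces $M^{[d]}/W(\kk')M^{[d]}$ embed in $N'$ and filter it exhaustively, starting with $G\otimes_BM^0$. By Lemma~\ref{local}(i), the $d$-th graded piece is mapped isomorphically onto $\bigoplus_{|\alpha|=d}G\otimes_BM^0$ by $m\mapsto(x^\alpha m)_\alpha$. The remaining assertions follow.
\end{proof}

As in Lemma~\ref{support}, the generalized eigenspaces $N'_t$ are $\kk'$-stable.

Fix $t\in Z$. At each $z_i$ choose a coordinate in which $t$ has normal form, and conjugate the operators $L(\xi)$, $W(\xi)$ by the corresponding automorphism of $M$. This automorphism preserves $M^0$ and all submodules of the $M_i$, and the two lemmas remain valid. Now $t$ corresponds to the ideal $\mm$ generated by all $x^{(i)}_k$. If $\xi_{i,k}$ are the coefficients of $\xi$ in the new coordinates, then
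\begin{gather*}
W(\xi)=\sum_{i,k}\xi_{i,k}x^{(i)}_k,\qquad L(\xi)=\sum_{i,k}\xi_{i,k}L^{(i)}(k)+\text{const}.
\end{gather*}
Since $f$ is unramified at $\infty$, we have $\kk=\kk'\oplus\st_t$.

Let $\mathcal X$ be the space of possibly infinite linear combinations of the $x^{(i)}_k$ with $k$ bounded below. Let $\mathcal X_1$ be the span of $W(\kk)$ and of the $x^{(i)}_j$ with $i<n$, $j\in\{0,\pm p_i\}$. Let $T$ be the space of functionals on $\mathcal X/\mathcal X_1$ which depend on finitely many coefficients.

\begin{Lemma}\label{tangent}
The map sending $\xi$ to the functional $y\mapsto\varepsilon([L(\xi),y])$ is an isomorphism $\kk'\to T$.
\end{Lemma}

\begin{proof}
By Serre duality, $T$ is the space of rational quadratic differentials $\omega$, regular on $U$, with $\Res_{z_i}\eta_a\omega=0$ for $a=0,1,2$ and $i<n$. The residues at $z_n$ then vanish too. By \eqref{D} the map is $\xi\mapsto D_t\xi$. It lands in $T$ by \eqref{Lx}, and its kernel in $\kk$ is $\st_t$.

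For $\omega\in T$, the one-forms $\eta_a\omega$ have rational primitives $\phi_a$ regular on $U$. Put $\xi=\phi_0\eta_2-2\phi_1\eta_1+\phi_2\eta_0\in\kk$. In the local coordinate $f$ we have $D_t=\frac12\partial_f^3$, and differentiating three times gives $D_t\xi=\omega$.
\end{proof}

\begin{Lemma}\label{kash}
Let $X=N_t$, or, if all $M_i$ are monodromy-free, $X=N'_t$. Let $X_0\subset X$ be the subspace killed by $\mm$. Then $U(\kk')\otimes X_0\to X$ is bijective.
\end{Lemma}

\begin{proof}
The subspaces $X_d$ killed by $\mm^{d+1}$ exhaust $X$, and $L(\xi)X_d\subset X_{d+1}$. If $M_i$ is monodromy-free, then $x^{(i)}_0$ and $x^{(i)}_{\pm p_i}$ kill $X_1$, by Lemma~\ref{K}(i). It follows that $\mathcal X_1X_1=0$ in both cases. For $N'_t$ we use here that $W(\st_t)$ lies in the span of these variables.

For $m\in X_d$, the symmetric form $(y_1,\dots,y_d)\mapsto y_1\cdots y_dm$ on $\mathcal X$ therefore vanishes when an argument lies in $\mathcal X_1$. It also depends on finitely many coefficients of the $y_j$. We obtain maps
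\begin{gather*}
S^d(\kk')\otimes X_0\longrightarrow X_d/X_{d-1}\longrightarrow S^d(T)\otimes X_0,
\end{gather*}
of which the second is injective. Commuting the $y_j$ past the operators $L(\xi)$, we see that the composite is a nonzero multiple of the isomorphism induced by Lemma~\ref{tangent}. So the first map is bijective, and the PBW theorem finishes the proof.
\end{proof}

Let $J\subset A$ be the ideal generated by $I$ and by the parts of the $W(\xi)$, $\xi\in\kk$, which involve negative indices.

\begin{Lemma}\label{order}
For $a\in J$, $k>0$ and any $i$ there is $a'\in A$, independent of the modules, such that $aL^{(i)}(-k)m\equiv a'm$ modulo $W(\kk)M$ for all $m$ killed by $I$.
\end{Lemma}

\begin{proof}
The vector $L^{(i)}(-k)m$ is killed by all variables of index greater than $k$. So, modulo $W(\kk)M$, the element $a$ acts on it as a fixed element $a''\in I$. Take $a'=[a'',L^{(i)}(-k)]$.
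\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
(i) By Lemma~\ref{support}, $p_n\in\N$. The subspace of $N_t$ killed by the ideal $K$ of the last factor is $\kk'$-stable and contains $X_0$. By Lemma~\ref{kash} it is all of $N_t$. So $M_1\otimes\dots\otimes KM_n$ has zero image in every $N_t$.

(ii) In the same way $W(\kk)$ kills $N'_t$, so $N'_t=N_t$. The algebra $\st_t$ preserves $X_0$, and Lemma~\ref{kash} gives $N_t\cong U(\kk)\otimes_{U(\st_t)}X_0$. Hence $(N_t)_\kk\cong(X_0)_{\st_t}$. It remains to identify the $\st_t$-module $X_0$, and we may assume $M\ne0$.

The local factor $G_t$ of $G$ is a complete intersection, so its socle is one-dimensional. Choose $\sigma\in A$ whose image spans this socle and vanishes in the other local factors. By Lemma~\ref{koszul}, $m\mapsto\sigma m$ induces an isomorphism
\begin{gather}\label{socle}
E(M_1)\otimes\dots\otimes E(M_n)=M^0/\mm M^0\longrightarrow X_0 .
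\end{gather}
For $\eta\in\st_t$ let $\widetilde\eta$ be the sum of the operators of Proposition~\ref{sl2} on the $n$ factors. By \eqref{F}, $L(\eta)-\widetilde\eta$ is a constant plus a sum of terms $bL^{(i)}(-k)$ with $b\in\mm$. Since $\sigma\mm\subset J$, Lemma~\ref{order} gives $a_\eta\in A$ such that
\begin{gather*}
L(\eta)\sigma m=[L(\eta),\sigma]m+\sigma L(\eta)m=\sigma\widetilde\eta m+a_\eta m\qquad\text{in $N_t$, for all $m\in M^0$}.
\end{gather*}
Thus $a_\eta$ maps the free $G_t$-module $G_t\otimes_BM^0$ into its socle. So $a_\eta=\chi(\eta)\sigma$ in $G_t$, for a scalar $\chi(\eta)$. Under \eqref{socle}, $L(\eta)$ therefore acts as $\widetilde\eta+\chi(\eta)$. Both $L(\eta)$ and $\widetilde\eta$ define representations of $\st_t$, so $\chi$ vanishes on $[\st_t,\st_t]=\st_t$. Hence \eqref{socle} is an isomorphism of $\st_t$-modules. It is natural because $\sigma$ and the coordinates do not depend on the modules.
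\end{proof}

Theorem~\ref{main}(2) follows from Theorem~\ref{blocks}(ii) and Proposition~\ref{simple}.

\section{Fusion rules for irreducible highest weight modules}\label{s5}

Let $M_1,M_2,M_3$ be irreducible modules of highest weights $(h_i,\Delta(\theta_i))$. The number $\theta_i$ is defined up to sign. Once a sign is chosen and $\theta_i\ne0$, we have $M_i=L[\theta_i,r_i]$ for a unique $r_i\in\C$. Let $\mathcal N$ be the dimension of the space of intertwining operators of type $\binom{M_3}{M_1\,M_2}$. By Theorem~\ref{known}, $\mathcal N$ is the dimension of the space of three-point blocks, so it is symmetric in the three modules. For $k\in\N$ put $P(k)=\{k-1,k-3,\dots,1-k\}$.

\begin{Theorem}\label{rules}
We always have $\mathcal N\le1$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] If no $M_i$ is resonant, then $\mathcal N=1$.
\item[$(ii)$] Let $M_1=L[p,r]$, $p\in\N$, be the only resonant module. Then $\mathcal N=1$ if and only if the signs can be chosen so that $\theta_3-\theta_2\in P(p)$ and, in case $r\in\N$, also
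\begin{gather*}
r_3-r_2\in P(r)\quad\text{if}\ \ \theta_2\ne0,\qquad h_2=h_3\quad\text{if}\ \ \theta_2=0 .
\end{gather*}
\item[$(iii)$] If exactly two modules are resonant, then $\mathcal N=0$.
\item[$(iv)$] Let $M_i=L[p_i,r_i]$ with all $p_i\in\N$. Then $\mathcal N=1$ if and only if $p_3\in p_1*p_2$, and $r_j-r_k\in P(r_i)$ whenever $r_i\in\N$ and $\{i,j,k\}=\{1,2,3\}$.
\end{enumerate}
\end{Theorem}

Take $(z_1,z_2,z_3)=(1,0,\infty)$ and write $\Delta_i=\Delta(\theta_i)$. The map $\kk\to\bigoplus_i\C((w))/w\C[[w]]$ is bijective. Hence a tensor product of three Verma modules is free of rank one over the enveloping algebra of $L(\kk)+W(\kk)$. It carries a unique block $\varphi$ with $\varphi(v_1\otimes v_2\otimes v_3)=1$, whose values on PBW vectors are polynomial in the highest weights. In particular $\mathcal N\le1$, and a block on three highest weight modules is zero if it vanishes on the product of the highest weight vectors.

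If $m$ is killed by all variables with nonnegative index, then $\varphi(am)=a(t)\varphi(m)$ for $a\in A$, where
\begin{gather*}
t=\frac{\Delta_1}{(z-1)^2}+\frac{\Delta_2}{z^2}+\frac{\Delta_3-\Delta_1-\Delta_2}{z(z-1)}.
\end{gather*}
By Theorem~\ref{known} and Proposition~\ref{simple}, $\mathcal N=1$ if and only if both of the following hold:
\begin{enumerate}\itemsep=0pt
\item[(a)] $u_i(t)=0$ for every resonant $M_i$, so that $\varphi$ descends to the modules $\widetilde L$;
\item[(b)] for every atypical $M_i$, the value of $\varphi$ becomes zero when $v_i$ is replaced by $s_{r_i}$.
\end{enumerate}
Condition (a) is a classical question about the hypergeometric equation.

\begin{Lemma}\label{hyper}
Let $\theta_1=p\in\N$.
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $u_1(t)=0$ if and only if $\theta_3^2=(\theta_2+a)^2$ for some $a\in P(p)$.
\item[$(ii)$] Let $\theta_3=\theta_2+a$ with $a\in P(p)$, and put $k=\frac{p-1+a}2$, $l=\frac{p-1-a}2$. Assume that $\theta_2$ is not a nonzero integer in $[-k,l]$. Then $\Ker D_t$ contains a field $\eta=z(1-z)^{1-p}Q(z)$, where $Q$ is a polynomial of degree less than $p$, $Q(0)=1$ and $Q(1)\ne0$.
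\end{enumerate}
\end{Lemma}

\begin{proof}
Under the assumptions of (ii), the equation $\psi''+t\psi=0$ has the solutions
\begin{gather*}
\psi_+=z^{(1+\theta_2)/2}(1-z)^{(1-p)/2}\,{}_2F_1(-k,-k+\theta_3;1+\theta_2;z),\\
\psi_-=z^{(1-\theta_2)/2}(1-z)^{(1-p)/2}\,{}_2F_1(-l,-l-\theta_3;1-\theta_2;z).
\end{gather*}
The hypergeometric factors are polynomials of degrees at most $k$ and $l$. They do not vanish at $z=1$, since such a zero would have order $p$. Taking $\eta=\psi_+\psi_-$ proves (ii).

For generic $\theta_2$ the solutions $\psi_\pm$ are independent, so $u_1(t)$ vanishes at the $p$ distinct values $\theta_3^2=(\theta_2+a)^2$. But $u_1(t)$ is a polynomial in $\theta_2^2$ and $\theta_3^2$, of degree $p$ in $\theta_3^2$ with constant leading coefficient. This proves (i).
\end{proof}

Applying (i) at all three points, we see that for $n=3$ the set $Z$ has one element if $p_3\in p_1*p_2$, and is empty otherwise. By Theorem~\ref{main}(2), for three atypical modules
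\begin{gather}\label{CG}
\mathcal N=1\quad\Longleftrightarrow\quad p_3\in p_1*p_2\ \ \text{and}\ \ r_3\in r_1*r_2 .
\end{gather}
We use this special case to settle condition (b) in general.

\begin{Proposition}\label{Phi}
Keep the assumptions of Lemma~{\rm\ref{hyper}(ii)}. Let $h_1=h_{p,r}$ with $r\in\N$, and put $\Phi=\varphi(s_r\otimes v_2\otimes v_3)$. If $\theta_2\theta_3\ne0$, then $\Phi=0$ if and only if $r_3-r_2\in P(r)$. If $\theta_2=\theta_3=0$, then $\Phi=0$ if and only if $h_2=h_3$.
\end{Proposition}

\begin{proof}
For fixed $p$, $r$, $a$, the number $\Phi$ is a polynomial in $\theta=\theta_2$, $h_2$ and $h_3$. We first fix $\theta$ and find its degree in $h_2$, $h_3$.

Pass to a coordinate at $z=1$ in which $t$ has normal form. This fixes the singular vectors $v_1$ and $s_r$. Then $\varphi(\,\cdot\otimes v_2\otimes v_3)$ induces a functional $\overline\varphi$ on the Verma module $E\big(\widetilde L[p,r]\big)$, and $\Phi=\overline\varphi(F^rv_1)$.

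The field $\eta$ of Lemma~\ref{hyper} vanishes at $0$ and $\infty$. It acts on $v_2$ by $h_2$, and on $v_3$ by $\beta h_3$ for a constant $\beta$. At $z=1$ it lies in $\st_p$, and its coefficient of $w^{1-p}$ is nonzero. Lemma~\ref{order} applies here with $I$ generated by $u_1$ and the variables of nonnegative index; the ideal $J$ is then the maximal ideal of $t$. So the invariance of $\varphi$ under $L(\eta)$ gives
\begin{gather*}
\overline\varphi\big((\widetilde\eta+h_2+\beta h_3+\gamma)e\big)=0\qquad\text{for all }e,
\end{gather*}
with $\gamma$ independent of $e$, $h_2$, $h_3$. By induction, $\overline\varphi(F^jv_1)$ is a polynomial of degree exactly $j$ in $h_2+\beta h_3$. Thus $\Phi$ has degree $r$ in $(h_2,h_3)$, and its coefficient $C(\theta)$ of $h_2^r$ is nonzero.

Let $b\in P(r)$. By \eqref{CG}, $\Phi$ vanishes at $(\theta,h_{\theta,s},h_{\theta+a,s+b})$ for all large integers $\theta$ and $s$, hence for all complex $\theta$ and $s$. If $\theta_2\theta_3\ne0$, this gives $r$ distinct lines in the $(h_2,h_3)$-plane. By the degree count they form the whole zero set. For $a=0$ and generic $\theta$ we conclude that
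\begin{gather*}
\Phi=C(\theta)\prod_{b\in P(r)}(h_2-h_3-b\theta/2).
\end{gather*}
This polynomial identity also holds at $\theta=0$, where $C(0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rules}]
In case (i), conditions (a) and (b) are empty. In case (ii), condition (a) means $\theta_3-\theta_2\in P(p)$ for suitable signs. Then either $\theta_2\notin\Z$ or $\theta_2=\theta_3=0$, and Proposition~\ref{Phi} applies.

In case (iii), let $\theta_1,\theta_2\in\N$. Condition (a) forces $\theta_3\in\Z$, so $\theta_3=0$. It then requires both $\theta_2<\theta_1$ and $\theta_1<\theta_2$, which is impossible.

In case (iv), condition (a) means $p_3\in p_1*p_2$. For $a=p_3-p_2$ we then have $l<p_2$. So Proposition~\ref{Phi} applies, and by symmetry it applies at each of the three points.
\end{proof}

Fusion rules alone do not exclude extensions in a tensor product. For this we use Theorem~\ref{blocks}(i).

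\begin{proof}[Proof of Theorem~\ref{main}(1)]
Consider an intertwining map from $M_1$, $M_2$ to an arbitrary module $M_3$, that is, a block $\varphi$ on $M_1\otimes M_2\otimes M_3'$. Let $X$ be the quotient of $M_3'$ by the largest submodule $Y$ with $\varphi(M_1\otimes M_2\otimes Y)=0$. By Theorem~\ref{blocks}, each nonzero generalized $W(0)$-eigenspace of $X$ is monodromy-free of some type $p\in p_1*p_2$. Call it $X(p)$. The restriction of $\varphi$ to it corresponds to an $\slt$-homomorphism
\begin{gather*}
E(X(p))\to(E_{r_1}\otimes E_{r_2})^* .
\end{gather*}

Suppose that this map has a nonzero kernel. The kernel contains a highest weight vector, which by Lemma~\ref{local}(ii) lifts to a highest weight vector of $X(p)$. The submodule $Y$ generated by the lift is a quotient of some $\widetilde L[p,r]$. By Proposition~\ref{simple}, $E(Y)$ is generated by its highest weight vector, so it lies in the kernel. By naturality $\varphi$ vanishes on $M_1\otimes M_2\otimes Y$, contrary to the definition of $X$.

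Hence $E(X(p))$ is a direct sum of distinct modules $E_r$ with $r\in r_1*r_2$. Lifting their highest weight vectors, we obtain submodules $Y_r$ with $E(Y_r)=E_r$. By Lemma~\ref{local}(iii), $Y_r\cong L[p,r]$ and $X(p)=\bigoplus Y_r$.

So the intertwining map takes values in the completion of the submodule $X'\subset M_3$, which is a direct sum of distinct modules $L[p,r]$ with $p\in p_1*p_2$, $r\in r_1*r_2$. By \eqref{CG}, each such module receives a nonzero intertwining map, unique up to a scalar. Therefore every intertwining map factors uniquely through the direct sum of these maps. This is the universal property of $M_1\boxtimes M_2$.
\end{proof}

\section{Products of intertwining operators and $\slt$-crystals}\label{s6}

We now work in the setting of Theorem~\ref{assoc}. Put $\Delta_i=\Delta(p_i)$ and
\begin{gather*}
\nu=\dim\Big(\bigotimes E_{p_i}\Big)^{\slt},\qquad d=\nu\cdot\dim\Big(\bigotimes E_{r_i}\Big)^{\slt}>0 .
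\end{gather*}
We need the following result from real enumerative geometry.

\begin{Theorem}[\cite{EGSV,MTV}]\label{real}
The set $Z$ is the set of points of a zero-dimensional intersection of Schubert varieties, which depends algebraically on the $z_i$ and has total multiplicity $\nu$. If all $z_i$ lie on $\mathbb R\cup\{\infty\}$, the intersection is transversal and all its points are real.
\end{Theorem}

Thus $\Sigma$ is finite and contains no real point. An element $t\in Z$ is determined by its residue at $z=1$. On $(0,1)$ we therefore have $\nu$ branches $t_1,\dots,t_\nu$, whose residues at $1$ are real analytic algebraic functions
\begin{gather*}
\gamma_1(\zeta)<\dots<\gamma_\nu(\zeta).
\end{gather*}

Let $R=\C[\zeta^{\pm1},(1-\zeta)^{-1}]$, and let $\mathcal H$ be the $R$-module of coinvariants of $R\otimes M$. Its fibre at $\zeta_0$ is the space $H$ for the points $1,\zeta_0,0,\infty$. The operator $\nabla=\partial_\zeta+L^{(2)}(-1)$ acts on $\mathcal H$, because $[\nabla,L(\xi)]=L(\partial_\zeta\xi)$ and $[\nabla,W(\xi)]=W(\partial_\zeta\xi)$. By a \emph{solution} we mean an $R$-linear map $\varphi$ from $\mathcal H$ to functions or formal series in $\zeta$, such that $\varphi\nabla=\partial_\zeta\varphi$. By Taylor's formula, solutions with values in $\C[[\zeta-\zeta_0]]$ correspond bijectively to conformal blocks at $\zeta_0$.

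The module $\mathcal H$ is countably generated, so its generic rank equals the dimension of all but countably many fibres. By Theorem~\ref{main}(2), $\mathcal H\otimes_R\C(\zeta)$ is thus a linear differential system of rank $d$. We use the following classical fact \cite[Chapters~3 and~5]{PS}. If such a system has $d$ linearly independent formal solutions, each with values in some $(\zeta-\zeta_0)^\alpha\C((\zeta-\zeta_0))$, then $\zeta_0$ is at worst a regular singular point and these solutions converge near $\zeta_0$.

\begin{Proposition}\label{locsys}
The holomorphic solutions form a local system of rank $d$ on $\C\setminus(\Sigma\cup\{0,1\})$. The products \eqref{prod} converge near $0$ and span the solutions there. The same holds for the iterates near $1$.
\end{Proposition}

\begin{proof}
At $\zeta_0\notin\Sigma\cup\{0,1\}$, Theorem~\ref{main}(2) provides $d$ independent power series solutions. They converge on a basis of $\mathcal H\otimes_R\C(\zeta)$, so all their values are meromorphic in one disc around $\zeta_0$. By dimension, every meromorphic solution near $\zeta_0$ is a combination of them, and so has no pole at $\zeta_0$. As this holds for every such $\zeta_0$, the first assertion follows.

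The formal products and iterates are solutions, by the Jacobi identity and the $L(-1)$-derivative property. They take values in spaces $\zeta^\alpha\C((\zeta))$ and $(1-\zeta)^\alpha\C((1-\zeta))$ respectively. By \eqref{CG} there are exactly $d$ products up to scalars, one for each possible intermediate module $L[q,s]$.

Suppose that a linear combination of these vanishes. The coefficients of the series $\bigoplus_{q,s}\Y_2^{q,s}(m_2,\zeta)m_3$ span $\bigoplus_{q,s}L[q,s]$, since the summands are irreducible and pairwise non-isomorphic. So the corresponding combination of the $\Y_1^{q,s}$ vanishes on this direct sum, and all its coefficients are zero. The same argument gives $d$ independent iterates. The classical fact now applies at $0$ and at $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{assoc}(1)]
A product is $\zeta^\alpha$ times a Laurent series. By Proposition~\ref{locsys} this series extends holomorphically to $0<|\zeta|<\rho$, so it converges absolutely there. Let $\rho<1$, and take $\zeta_0\in\Sigma$ with $|\zeta_0|=\rho$. If all products converged in a larger punctured disc, their Taylor series would give $d$ independent blocks at $\zeta_0$. This contradicts Theorem~\ref{main}(2).
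\end{proof}

We say that a solution on $(0,1)$ is \emph{supported} on a set of branches if, at every $\zeta\in(0,1)$, it vanishes on the summands $N_t$ of Lemma~\ref{support} for all other branches. The possible labels $q$ of products form the set $(p_2*p_3)\cap(p_1*p_4)$. The labels $q'$ of iterates form the set $(p_1*p_2)\cap(p_3*p_4)$. Each set is an arithmetic progression with difference $2$ and $\nu$ terms.

\begin{Lemma}\label{branch}
A product with the $k$-th smallest label $q$ is supported on $t_k$. So is an iterate with the $k$-th largest label $q'$.
\end{Lemma}

\begin{proof}
Let $\varphi$ be a nonzero product with label $q$, and put
\begin{gather*}
\Theta=W^{(2)}(0)+W^{(3)}(0)+\zeta W^{(2)}(-1)-\Delta(q).
\end{gather*}
By the relation $W(z\partial_z)=0$, the eigenvalue of $\Theta$ on $N_{t_k}$ is
\begin{gather*}
\lambda_k=\Delta_4-\Delta_1-\gamma_k(\zeta)-\Delta(q).
\end{gather*}
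We regard $\lambda_k$ as a Puiseux series at $\zeta=0$. For $m=m_1\otimes\dots\otimes m_4$ the commutator formula gives
\begin{gather*}
a_j:=\varphi\big(\Theta^jm\big)=\big\langle m_4,\Y_1(m_1,1)(W(0)-\Delta(q))^j\Y_2(m_2,\zeta)m_3\big\rangle .
\end{gather*}
As $W(0)-\Delta(q)$ is locally nilpotent on the intermediate module, $a_j\to0$ in the $\zeta$-adic topology.

Let $\tau$ be the shift operator on sequences. By Lemma~\ref{support}, for each $\zeta\in(0,1)$ the sequence $(a_j(\zeta))$ is killed by $\prod_k(\tau-\lambda_k)^e$ for some $e$. One value of $e$ works for uncountably many $\zeta$, and hence identically in $\zeta$. If $\lambda_k$ does not tend to $0$ as $\zeta\to0$, then $\tau-\lambda_k$ is injective on sequences which tend to zero $\zeta$-adically. So all such factors can be cancelled. The resulting identity holds on $(0,1)$ for every $m$, and the $\lambda_k(\zeta)$ are distinct there. Hence $\varphi$ is supported on the branches for which
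\begin{gather}\label{lim0}
\lim_{\zeta\to0}\big(\Delta_4-\Delta_1-\gamma_k(\zeta)\big)=\Delta(q).
\end{gather}

Since $\varphi\ne0$, each label $q$ satisfies \eqref{lim0} for some $k$. There are $\nu$ labels and $\nu$ branches, so \eqref{lim0} is a bijection between them. It preserves the order, because $\gamma_k$ increases with $k$ and $\Delta(q)$ decreases with $q$.

For an iterate we use the operator $W^{(1)}(0)+W^{(2)}(0)+(1-\zeta)W^{(1)}(-1)-\Delta(q')$ and the $(1-\zeta)$-adic topology. The same argument gives the bijection
\begin{gather*}
\lim_{\zeta\to1}\big(\Delta_1+\Delta_2+(1-\zeta)\gamma_k(\zeta)\big)=\Delta(q'),
\end{gather*}
which reverses the order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{assoc}(2)]
The interval $(0,1)$ does not meet $\Sigma$, so Proposition~\ref{locsys} gives the isomorphism. Nonzero solutions supported on different branches are linearly independent. By Lemma~\ref{branch}, the $k$-th smallest $q$ is therefore matched with the $k$-th largest $q'$. The sum $q+q'$ does not depend on $k$, and for $k=1$ it equals
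\begin{gather*}
\max(|p_2-p_3|,|p_1-p_4|)+\min(p_1+p_2,\ p_3+p_4).
\end{gather*}
If $p_1+p_2\le p_3+p_4$, the first term is $\max(p_3-p_2,\ p_4-p_1)$, and we obtain \eqref{ptolemy}. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{assoc}(3)]
Let all $p_i=3$, so that $\nu=3$. Every $t\in Z$ has the form
\begin{gather*}
t=-\frac2{z^2}-\frac2{(z-1)^2}-\frac2{(z-\zeta)^2}+\frac{4z+2\mu}{z(z-1)(z-\zeta)},\qquad\mu\in\C .
\end{gather*}
By \eqref{frob}, $u=x_{-3}+x_{-1}x_{-2}+\frac14x_{-1}^3$. The condition $u=0$ at $z=0$ reads
\begin{gather*}
\mu^3+2(\zeta+1)\mu^2-\big(\zeta^2-5\zeta+1\big)\mu-2(\zeta+1)(\zeta-1)^2=0 .
\end{gather*}
The discriminant of this cubic is
\begin{gather*}
36\big(\zeta^2-\zeta+1\big)^3+100\,\zeta^2(\zeta-1)^2 .
\end{gather*}
At each of its roots $|Z|\le2$, so the roots lie in $\Sigma$. In terms of $y=\zeta^2-\zeta+1$ the discriminant is $36y^3+100(y-1)^2$, which has a negative root. The two corresponding values of $\zeta$ have product $1-y>1$, so one of them has modulus greater than $1$. The discriminant is palindromic, so the inverse of that value is also a root. Hence $\rho<1$.

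Finally, for $p\ge2$ the module $L[3,1]$ is a direct summand of $L[p,r]\boxtimes L[p,r]$. A category as in the statement therefore contains $L[3,1]$ and the intermediate modules $L[1,1]$ and $L[5,1]$. By part (1), some product of intertwining operators in it diverges at a point with $0<|\zeta|<1$.
\end{proof}

\begin{Remark}
In the last example all fibres of $\mathcal H$ are finite-dimensional, and their dimension drops on $\Sigma$. So this sheaf of coinvariants is not coherent.
\end{Remark}

\begin{Remark}
If all four modules equal $L[p,r]$, then \eqref{ptolemy} sends the vacuum channel to $q'=2p-1$. The vacuum-to-vacuum coefficient, whose nonvanishing is the usual route to rigidity, is thus zero for $p\ge2$. Theorem~\ref{assoc}(2) concerns four-point functions only. We have not proved the pentagon identity for these isomorphisms.
\end{Remark}

\end{document}
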